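# Constructing All Tree-Level Gravity Amplitudes by Inverse Soft

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse-soft procedure builds an amplitude by adding particles one at a time, each with a soft factor and a recoil on two other legs. In gravity it has been established for MHV amplitudes and through seven points. We extend it to every tree amplitude of $\mathcal N=8$ supergravity, which includes every graviton amplitude. Each particle enters with one term of Weinberg's soft factor, corrected by at most one term of subleading-soft form. Without supersymmetry and without this correction, we construct all NMHV graviton amplitudes and all NMHV and N$^2$MHV gluon amplitudes, for any number of legs and any helicity ordering. An eight-point example shows that the correction cannot be dropped if each BCFW diagram is to be reproduced by terms with its own Grassmann structure.

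## 1 Introduction

When a gluon or graviton becomes soft, an amplitude reduces to a universal factor times an amplitude with one leg fewer [1, 2]. Inverse soft reverses this reduction at finite momentum [3]. One multiplies a lower-point amplitude by a soft factor and deforms two of its legs so that momentum is conserved. A single such step reproduces a two-particle diagram of the Britto-Cachazo-Feng-Witten (BCFW) recursion [4], and this suffices for maximally-helicity-violating (MHV) amplitudes in gauge theory and gravity [5, 6].

Multiparticle diagrams are harder. Boucher-Veronneau and Larkoski [7] obtained the three-particle diagrams, and with them all gluon and graviton amplitudes through seven points. They also obtained next-to-MHV (NMHV) gluon amplitudes through eight points, and at higher multiplicity for special helicity orderings. Their method stops at four-particle diagrams in gravity. Nandan and Wen [8] then gave a prescription for all trees of $\mathcal N=4$ super-Yang-Mills, but treated only two-particle diagrams in gravity. A later extension covers MHV amplitudes of Einstein-Yang-Mills theory [9].

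Supergravity trees are known in other forms, for example as dressed squares of gauge-theory terms [10, 11] and as dressed leading singularities [12]. Soft theorems are also known to fix tree amplitudes within a suitable ansatz [13]. These results do not provide an inverse-soft construction, and we know of none for gravity beyond the cases above.

Here we give one for all multiplicities and helicities. We show that the tree superamplitude of $\mathcal N=8$ supergravity is

$$
\mathcal M_n=\sum_T\Big(\prod_{v\in T}\rho_v\,\mathcal G_v\,\mathsf R_v\Big)\,\mathcal M_3 . \tag{1}
$$

The sum runs over planar binary trees with $n-2$ labeled leaves, and each of the $n-3$ vertices of a tree adds one particle. The operator $\mathsf R_v$ is the usual two-leg recoil, and $\mathcal G_v$ is a single term of Weinberg's soft factor. The factor $\rho_v$ is either one or a ratio of two spinor brackets that tends to one in the soft limit.

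We also enlarge the class of amplitudes that need neither supersymmetry nor $\rho_v$. Let $k$ be the number of negative-helicity legs. For every $n$ and every helicity ordering, the leading soft factors alone generate

$$
\text{all graviton amplitudes with }\min(k,n-k)\le 3,\qquad
\text{all gluon amplitudes with }\min(k,n-k)\le 4. \tag{2}
$$

In particular, they generate every gluon amplitude through nine points.

Several ingredients come from earlier work. The use of BCFW as a guide, and of its internal line in a soft factor, is from [7]. The order in which particles are added in Eq. (1) is the one found for $\mathcal N=4$ in [8]. The idea of weighting squared gauge-theory terms by kinematic invariants is from [10, 11], and the MHV recursion behind the graviton case of Eq. (2) is Hodges' [6]. What is new is that these weights can be distributed into one soft factor per particle, together with the results in Eq. (2) and the eight-point obstruction.

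Section 2 collects the soft factors and recursion relations, and Sec. 3 defines the procedure. Section 4 shows when a step can be moved from a subamplitude to a whole BCFW diagram. We derive Eq. (2) in Sec. 5 and Eq. (1) in Sec. 6, and conclude in Sec. 7. The appendix treats the eight-point example.

## 2 Soft Factors and Recursion in Gauge Theory and Gravity

All momenta are outgoing and generic, and we omit couplings and the momentum delta function. We write $p_i=\lambda_i\tilde\lambda_i$, $s_{ij}=\langle ij\rangle[ji]$, $P_A=\sum_{i\in A}p_i$ and $\langle a|P_A|b]=\sum_{i\in A}\langle ai\rangle[ib]$. Parity acts as $\langle ij\rangle\leftrightarrow[ji]$.

For $n\ge4$, amplitudes vanish unless $2\le k\le n-2$. At three points, the MHV amplitude ($k=2$) lives where all $\tilde\lambda$ are proportional, and the $\overline{\rm MHV}$ amplitude ($k=1$) where all $\lambda$ are proportional.

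The color-ordered MHV gluon amplitude is the Parke-Taylor function $\langle ij\rangle^4/(\langle12\rangle\cdots\langle n1\rangle)$, with $i,j$ the negative-helicity legs. The soft factors for a gluon $j$ between $u$ and $v$ are

$$
S^+(u,j,v)=\frac{\langle uv\rangle}{\langle uj\rangle\langle jv\rangle},\qquad
S^-(u,j,v)=-\frac{[uv]}{[uj][jv]} . \tag{3}
$$

Weinberg's factor for a graviton $j$ is a sum over the hard legs $q$ of

$$
\mathcal G^\pm(j;q;u,v)=s_{jq}\,S^\pm(q,j,u)\,S^\pm(q,j,v),\qquad
\mathcal G^+(j;q;u,v)=\frac{[jq]}{\langle qj\rangle}\frac{\langle qu\rangle\langle qv\rangle}{\langle ju\rangle\langle jv\rangle}. \tag{4}
$$

We call $q$ the emitter, while $u$ and $v$ are the reference spinors of the polarization tensor. For $u=v$, the corresponding term of the subleading soft operator [14] is

$$
\mathcal G^+(j;q;u,u)\,\frac{\langle ju\rangle}{\langle qu\rangle}\;\tilde\lambda_j\!\cdot\!\frac{\partial}{\partial\tilde\lambda_q}. \tag{5}
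$$

In $\mathcal N=8$ supergravity each leg also carries eight Grassmann variables $\eta_i$. We write $\tilde\Lambda_i=(\tilde\lambda_i,\eta_i)$, with $\eta_i$ omitted for pure gluons and gravitons. The three-point superamplitudes are

$$
\mathcal M_3=\frac{\delta^{16}\big(\sum_i\lambda_i\eta_i\big)}{(\langle12\rangle\langle23\rangle\langle31\rangle)^2},\qquad
\overline{\mathcal M}_3=\frac{\delta^8\big([23]\eta_1+[31]\eta_2+[12]\eta_3\big)}{([12][23][31])^2}. \tag{6}
$$

For the BCFW recursion, choose legs $x$ and $y$, call the set of remaining legs $X$, and shift

$$
\hat{\tilde\Lambda}_x=\tilde\Lambda_x+z\tilde\Lambda_y,\qquad \hat\lambda_y=\lambda_y-z\lambda_x . \tag{7}
$$

For each partition of $X$ into nonempty sets $A$ and $B$, define

$$
D[F,G]=\sum_{\rm states}F(\hat x,A,-\hat P)\,\frac1{P^2}\,G(\hat P,B,\hat y),\qquad
P=p_x+P_A,\quad z=-\frac{P^2}{\langle x|P|y]}. \tag{8}
$$

Here $\hat P=P+z\lambda_x\tilde\lambda_y$ is null, with $\lambda_{\hat P}\propto P_B|y]$. The leg $-\hat P$ has spinors $(\lambda_{\hat P},-\tilde\Lambda_{\hat P})$, and in supergravity the state sum is $\int d^8\eta_{\hat P}$. The kinematics on either side is generic for its multiplicity.

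The amplitude is the sum of the diagrams (8), with $F$ and $G$ the lower-point amplitudes, in each of the following cases:

- color-ordered gluons with adjacent $x^-$ and $y^+$, summing over partitions with the ordering $(x,A,B,y)$ [4];
- gravitons with $x^-$ and $y^+$, where the shifted amplitude falls as $1/z^2$ [15];
- $\mathcal N=8$ supergravity with any $x$ and $y$ [16].

The two subamplitudes have $k_L+k_R=k+1$. A three-point amplitude must be MHV on the side of $x$ and $\overline{\rm MHV}$ on the side of $y$.

## 3 The Inverse-Soft Procedure

Let $F$ be a function of $n-1$ legs, including $a$ and $b$. We add a leg $j$ with *partners* $a$ and $b$ by means of a recoil operator. The positive recoil $\mathsf R^+_{j;a,b}$ evaluates $F$ at

$$
\tilde\Lambda_a'=\tilde\Lambda_a+\frac{\langle jb\rangle}{\langle ab\rangle}\tilde\Lambda_j,\qquad
\tilde\Lambda_b'=\tilde\Lambda_b+\frac{\langle ja\rangle}{\langle ba\rangle}\tilde\Lambda_j . \tag{9}
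$$

The negative recoil $\mathsf R^-_{j;a,b}$ evaluates $F$ at

$$
\lambda_a'=\lambda_a+\frac{[jb]}{[ab]}\lambda_j,\qquad
\lambda_b'=\lambda_b+\frac{[ja]}{[ba]}\lambda_j , \tag{10}
$$

and in supergravity it also multiplies by $\delta^8\big(\eta_j-\frac{[jb]}{[ab]}\eta_a-\frac{[ja]}{[ba]}\eta_b\big)$. In both cases $p_a'+p_b'=p_a+p_j+p_b$.

A *leading step* is the operator $S^\pm(u,j,v)\,\mathsf R^\pm_{j;a,b}$ in gauge theory, or $\mathcal G^\pm(j;q;u,v)\,\mathsf R^\pm_{j;a,b}$ in gravity. For pure gluons and gravitons, the sign must be the helicity of $j$.

We require $q$, $u$ and $v$ to be determined by the lower-point kinematics. At fixed lower-point kinematics, all dependence on the added momentum then sits in the soft factor. A partner is an allowed emitter, because $s_{ja}=s_{ja'}$. As in [7], the hard legs in the soft factor need not be the partners and may include $\hat P$.

A *chain* is a product of steps. Each recoil acts on everything to its right, so the rightmost step adds the first particle.

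## 4 Adding Particles to BCFW Diagrams

### 4.1 Two-particle diagrams

If $A=\{r\}$ or $B=\{t\}$, the diagram is a single leading step [7, 8]. In gravity,

$$
A=\{r\}:\qquad D=\mathcal G^-(x;r;y,y)\;\mathsf R^-_{x;r,y}\,G(r,B,y), \tag{11}
$$

$$
B=\{t\}:\qquad D=\mathcal G^+(y;t;x,x)\;\mathsf R^+_{y;t,x}\,F(x,A,t). \tag{12}
$$

In gauge theory the prefactors are $S^-(y,x,r)$ and $S^+(t,y,x)$. The legs $r$ and $t$ keep their helicities.

We check Eq. (11) in supergravity. Here $z=-[xr]/[yr]$, and we may take $\tilde\lambda_{\hat P}=\tilde\lambda_r$ and $\lambda_{\hat P}=\lambda_r+\kappa\lambda_x$ with $\kappa=[xy]/[ry]$. Together with $\hat\lambda_y$, these are the recoiled spinors (10). The three-point amplitude is

$$
\frac{\langle xr\rangle^2}{\kappa^{2}}\,\delta^8(\hat\eta_x-\kappa\eta_{\hat P})\,\delta^8(\eta_r-\eta_{\hat P}).
$$

The $\eta_{\hat P}$ integral leaves the delta function in $\mathsf R^-$, and $\langle xr\rangle^2/(\kappa^2s_{xr})=\mathcal G^-(x;r;y,y)$.

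### 4.2 Moving a step out of a subamplitude

Suppose that $F=K\,\mathsf R_{j;a,b}F'$, where $K$ is a bosonic function, $j\in A$ and $a,b\in A\cup\{x\}$. Suppose also that the recoil is positive if $x$ is a partner. Then

$$
D[F,G]=\hat K\;\mathsf R_{j;a,b}\,D[F',G], \tag{13}
$$

where $\hat K$ is $K$ evaluated on the hatted legs.

To see this, note that the recoil preserves $P$, $\lambda_x$ and all data of $y$ and $B$. It therefore preserves $z$, $\hat P$, $\hat y$, the propagator and $G$. If $x$ is a partner, the recoil adds to $\tilde\Lambda_x$ a term independent of $\tilde\Lambda_x$, and so it commutes with the shift (7). Finally, the recoil does not involve $\eta_{\hat P}$. This proves Eq. (13).

The same argument applies to $G$, with $y$ allowed as a partner only in negative recoils. Our task is thus to reduce one subamplitude to three points without recoiling on the internal line, and with the permitted type of recoil on the shifted leg. Equation (11) or (12) then absorbs the propagator.

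## 5 Reproducing Amplitudes with the Leading Soft Factor

This section uses only gluons and gravitons, with the shift on $x^-$ and $y^+$.

### 5.1 Gravity

The apparent difficulty in gravity is that a soft graviton is emitted from every leg, including the internal line. The $1/z^2$ falloff lets us remove that emission.

Consider an MHV amplitude with at least four legs, among them $x^-$, $j^+$ and any third leg $w$. Apply the shift (7) with $y=j$. Only the diagrams (12) contribute. Because of the falloff, we may multiply the shifted amplitude by $\langle\hat jw\rangle/\langle jw\rangle$ without creating a pole at infinity [16, 17].

In the channel $B=\{i\}$ we have $\hat\lambda_j=\lambda_i\langle jx\rangle/\langle ix\rangle$. The extra factor therefore turns $\mathcal G^+(j;i;x,x)$ into $\mathcal G^+(j;i;x,w)$, which vanishes for $i=w$. This gives Hodges' recursion [6],

$$
M^{\rm MHV}=\sum_{i\ne j,x,w}\mathcal G^+(j;i;x,w)\;\mathsf R^+_{j;i,x}\,M^{\rm MHV}(\text{without }j). \tag{14}
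$$

Now take a diagram in which $F$ is MHV. If $A$ contains a negative-helicity graviton, call it $r$. Otherwise $-\hat P$ has negative helicity, and we let $r$ be any fixed element of $A$. The other elements $j_1,\dots,j_m$ of $A$ have positive helicity.

Remove them with Eq. (14), choosing $w=-\hat P$. Every recoil is positive and avoids the internal line, and no soft factor involves $\tilde\lambda_x$. Equations (13) and (11) then give

$$
\begin{aligned}
D&=\mathsf H_m\cdots\mathsf H_1\;\mathcal G^-(x;r;y,y)\,\mathsf R^-_{x;r,y}\,M(r,B,y),\\
\mathsf H_l&=\sum_{i\in\{r,j_1,\dots,j_{l-1}\}}\mathcal G^+(j_l;i;x,\hat P)\;\mathsf R^+_{j_l;i,x}.
\end{aligned} \tag{15}
$$

The reference spinor $\lambda_{\hat P}\propto P_B|y]$ is unchanged by the recoils in the $\mathsf H_l$, so these are leading steps. The diagram is thus a sum of $m!$ chains acting on the amplitude on its other side, for any $m$.

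For $k=3$, either $B$ has one element or $k_L=k_R=2$. Every NMHV amplitude therefore obeys

$$
M_n=\sum_{t\in X}\mathcal G^+(y;t;x,x)\,\mathsf R^+_{y;t,x}\,M_{n-1}+\sum_A D_A . \tag{16}
$$

Here $D_A$ is given by Eq. (15), and $A$ runs over the nonempty subsets of $X$ that contain at most one negative helicity and leave $|B|\ge2$. The remaining amplitudes have fewer legs and $k\le3$. Induction on $n$, together with Eq. (14) and parity, proves the graviton statement in Eq. (2).

### 5.2 Gauge theory

Every nonzero gluon amplitude has an adjacent pair $y^+,x^-$. For $k\le4$, each diagram has $|B|=1$, or $k_L=2$, or $k_R=2$. The first case is Eq. (12). For the other two, we use the fact that the Parke-Taylor function is independent of $\tilde\lambda$. A positive-helicity gluon $j$ with neighbors $u,v$ can therefore be removed by $S^+(u,j,v)\mathsf R^+_{j;a,b}$ with *any* partners.

If $k_L=2$, choose $r$ as in Sec. 5.1 and remove the rest of $A$ with partners $r$ and $x$. Equations (13) and (11) write the diagram as one chain acting on $G$.

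If $k_R=2$ and $|B|\ge2$, then $B$ contains one or two negative-helicity gluons, because $y$ is positive. Keep two legs $b^-$ and $t$ of $B$, chosen to include all of these. Remove the other legs of $B$ with partners $b$ and $t$, so that $y$ does not recoil.

The remaining four-point amplitude is also $\overline{\rm MHV}$, and in that form it is independent of $\lambda$. It thus equals $S^-(u,b,v)\mathsf R^-_{b;t,y}$ acting on the three-point $\overline{\rm MHV}$ amplitude of $\hat P$, $t$ and $\hat y$, where $u,v$ are the neighbors of $b$. This recoil on $y$ is negative, as Sec. 4.2 requires. Equations (13) and (12) write the diagram as one chain acting on $F$.

A neighbor $u$ or $v$ may be $\hat P$ or $\hat y$. In every case the neighbor's spinor that enters the soft factor is unchanged by the accompanying recoil, so all steps are leading. The remaining amplitude has fewer legs and $k\le4$. Induction and parity prove the gluon statement in Eq. (2).

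### 5.3 Examples

For $m=1$, the parity image of Eq. (15) is the three-particle formula of [7]. The two terms in that formula add up to one term (4) with references $x$ and $\hat P$. The first new case is the four-particle channel $A=\{r,1^+,2^+\}$, which is needed at eight points:

$$
D=\sum_{i\in\{r,1\}}\mathcal G^+(2;i;x,\hat P)\,\mathsf R^+_{2;i,x}\;\mathcal G^+(1;r;x,\hat P)\,\mathsf R^+_{1;r,x}\;\mathcal G^-(x;r;y,y)\,\mathsf R^-_{x;r,y}\,M(r,B,y). \tag{17}
$$

In gauge theory, the amplitude $A_9(1^+2^+3^-4^+5^+6^-7^+8^+9^-)$ was identified in [7] as lying beyond the method given there. Take $x=3$ and $y=2$. The diagram with $B=\{9,1\}$ is

$$
D=S^+(3,4,5)\mathsf R_4\;S^+(3,5,6)\mathsf R_5\;S^+(6,7,8)\mathsf R_7\;S^+(6,8,\hat P)\mathsf R_8\;S^-(2,3,6)\mathsf R^-_{3;6,2}\,A_4(6^-9^-1^+2^+), \tag{18}
$$

where $\mathsf R_j=\mathsf R^+_{j;6,3}$ and $\lambda_{\hat P}\propto(p_9+p_1)|2]$.

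## 6 Reproducing All Supergravity Amplitudes

At general $k$, neither side of a diagram need be MHV. We will prove by induction that any superamplitude can be reduced to three points in the way Sec. 4.2 demands. We first separate the factor $s_{jq}$ in Eq. (4) from the rest of the step, defining

$$
\mathsf I^\pm_{j;a,b}=S^\pm(a,j,b)^2\;\mathsf R^\pm_{j;a,b}.
$$

The operator in Eq. (11) is then $s_{xr}\,\mathsf I^-_{x;r,y}$. We restore complete soft factors in Sec. 6.3.

### 6.1 A four-point identity

Both three-point amplitudes generate the same four-point function:

$$
\mathsf I^+_{1;2,4}\,\mathcal M_3(2,3,4)=\mathsf I^-_{1;2,4}\,\overline{\mathcal M}_3(2,3,4)
=\frac{\delta^{16}\big(\sum_i\lambda_i\eta_i\big)}{(\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle)^2}. \tag{19}
$$

For the positive step this is immediate, since $\mathsf R^+$ preserves $\sum_i\lambda_i\eta_i$.

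For the negative step, the Grassmann factors on both sides are built from a basis of the linear forms $\sum_ic_i\eta_i$ with $\sum_ic_i\tilde\lambda_i=0$. They are therefore proportional. The coefficients of $\eta_1^8\eta_3^8$ are $[24]^8/([12][23][34][41])^2$ and $\langle13\rangle^8/(\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle)^2$. These agree, as both are the square of the gluon amplitude $A_4(1^-2^+3^-4^+)$.

The right side of Eq. (19) is cyclically invariant. Applying it to the ordering $(x,r,t,y)$ gives

$$
\mathsf I^-_{x;r,y}\,\overline{\mathcal M}_3(r,t,y)=\mathsf I^+_{r;x,t}\,\mathcal M_3(x,t,y),\qquad
\mathsf I^+_{x;r,y}\,\mathcal M_3(r,t,y)=\mathsf I^-_{r;x,t}\,\overline{\mathcal M}_3(x,t,y). \tag{20}
$$

These identities trade a step that recoils on $y$ for one that does not.

### 6.2 The order of additions

Let $T$ be a planar binary tree whose leaves are labeled by a set $X$, in any order, and let $t$ be its rightmost leaf. Choose a leg $a\notin X$, the *anchor*, and a reference spinor. We define operators $\mathsf W^\pm_T$ that act on a function containing $a$ and $t$ and add the other leaves of $T$.

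If $T$ is a single leaf, set $\mathsf W_T^\pm=1$. Otherwise $T$ has left and right subtrees $L$ and $R$, with leaf sets $A$ and $B$. Let $r$ be the rightmost leaf of $L$, and set

$$
\begin{aligned}
\mathsf W^+_T(a;\mu)&=\mathsf W^+_L(a;\mu_L)\;\frac{\langle ar\rangle\langle\mu|P_B|r]}{\langle\mu a\rangle}\;\mathsf W^-_R(r;\mu_R)\;\mathsf I^+_{r;a,t},\\
[\mu_R|&=\langle a|P_X,\qquad |\mu_L\rangle=P_B|\mu_R],
\end{aligned} \tag{21}
$$

$$
\begin{aligned}
\mathsf W^-_T(a;\mu)&=\mathsf W^-_L(a;\mu_L)\;\frac{[ra]\langle r|P_B|\mu]}{[a\mu]}\;\mathsf W^+_R(r;\mu_R)\;\mathsf I^-_{r;a,t},\\
|\mu_R\rangle&=P_X|a],\qquad [\mu_L|=\langle\mu_R|P_B.
\end{aligned} \tag{22}
$$

The sums $P_X$ and $P_B$ run over the legs present at the stage in question. The operators do not depend on the scale of the reference spinor. Induction on $T$ gives two further properties:

1. Every step adds a leg of $X$ and has partners in $X\cup\{a\}$. It therefore preserves $p_a+P_X$.
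2. In $\mathsf W^+_T$, every step with partner $a$ is positive, and no coefficient depends on $\tilde\Lambda_a$. In $\mathsf W^-_T$, every such step is negative, and no coefficient depends on $\lambda_a$.

It follows that $\mu_R$ is unchanged by all the recoils of $T$, and $\mu_L$ by those of $L$. There is thus no ambiguity about the stage at which these spinors are evaluated.

We claim that, for any two legs $x,y$ and $|X|\ge2$,

$$
\mathcal M(x,X,y)=\sum_T\mathsf W^+_T(x;\lambda_y)\,\mathcal M_3(x,t,y)=\sum_T\mathsf W^-_T(x;\tilde\lambda_y)\,\overline{\mathcal M}_3(x,t,y), \tag{23}
$$

where the sums run over all trees with leaf set $X$. For $|X|=1$, the two sums are just $\mathcal M_3$ and $\overline{\mathcal M}_3$.

We prove both forms together by induction on $|X|$. For the first, use the shift (7) and consider the diagram for the partition $A|B$. Expand $F$ by the first form of Eq. (23), with $(\hat x,-\hat P)$ in the roles of $(x,y)$. This is also correct for $|A|=1$, where $F=\mathcal M_3$.

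The reference spinor in this expansion is $\lambda_{\hat P}\propto P_B|y]$. Momentum conservation gives $[y|\propto\langle x|P_X$, so this reference is the $\mu_L$ of Eq. (21). By properties 1 and 2, Eq. (13) moves every factor of $\mathsf W_L^+$ out of the diagram unchanged. What remains is the two-particle diagram (11), so

$$
D_{A|B}=\sum_L\mathsf W^+_L(x;\mu_L)\;s_{xr}\;\mathsf I^-_{x;r,y}\,\mathcal M(r,B,y). \tag{24}
$$

Thus every BCFW diagram is a sum of chains acting on the amplitude on its other side.

Next, expand $\mathcal M(r,B,y)$ by the second form of Eq. (23). This is also correct for $|B|=1$, where the amplitude is $\overline{\mathcal M}_3$. The reference spinor is $\tilde\lambda_y\propto\mu_R$.

The operator $\mathsf I^-_{x;r,y}$ commutes with $\mathsf W^-_R(r;\tilde\lambda_y)$. Indeed, the former shifts only $\lambda_r$ and $\lambda_y$, on which no coefficient of the latter depends. The latter changes only $\lambda_r$ and the legs in $B$, on which no coefficient of the former depends. Both shifts of $\lambda_r$ are additive. Using Eq. (20), we find

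$$
\begin{aligned}
\mathsf I^-_{x;r,y}\,\mathcal M(r,B,y)
&=\sum_R\mathsf W^-_R(r;\mu_R)\;\mathsf I^-_{x;r,y}\,\overline{\mathcal M}_3(r,t,y)\\
&=\sum_R\mathsf W^-_R(r;\mu_R)\;\mathsf I^+_{r;x,t}\,\mathcal M_3(x,t,y).
\end{aligned} \tag{25}
$$

Finally, at the stage where $s_{xr}$ appears in Eq. (24), the legs present are $x$, $r$, $B$ and $y$. Hence $\langle y|(p_x+P_B)|r]=0$, and

$$
s_{xr}=\frac{\langle xr\rangle\langle y|P_B|r]}{\langle yx\rangle}.
$$

Equations (24) and (25) now reproduce Eq. (21) with $a=x$ and $\mu=\lambda_y$. Summing over $A|B$, $L$ and $R$ is the same as summing over $T$. This proves the first form of Eq. (23).

For the second form, exchange $x$ and $y$ in the shift (7). The side of $x$ is now expanded with $\mathsf W_L^-$, whose reference is $[\hat P|\propto\langle y|P_B$ with $|y\rangle\propto P_X|x]$. The two-particle diagram (12) gives $s_{xr}\mathsf I^+_{x;r,y}$, which commutes with $\mathsf W^+_R(r;\lambda_y)$ for the same reason as above. The second identity in Eq. (20), together with $s_{xr}=[rx]\langle r|P_B|y]/[xy]$, then yields Eq. (22). This completes the induction.

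### 6.3 A product of soft factors

In Eq. (21), the invariant $s_{xr}$ is separated from the step that adds $r$ by all the steps of the right subtree. We now move it back to that step. Write the middle factor as

$$
\langle ar\rangle\times\frac{\langle\mu|(p_r+P_B)|r]}{\langle\mu a\rangle}.
$$

The second factor commutes with $\mathsf W^-_R(r;\mu_R)$, which preserves $p_r+P_B$ and $\tilde\lambda_r$. The first commutes with every step of $R$ except those anchored at $r$. For these,

$$
\langle ar\rangle\,\mathsf R^-_{j;r,b}=\frac{\langle ar\rangle}{\langle ar'\rangle}\;\mathsf R^-_{j;r,b}\,\langle ar\rangle . \tag{26}
$$

Once it stands next to $\mathsf I^+_{r;a,t}$, the middle factor reads

$$
\frac{\langle ar\rangle\langle\mu t\rangle[tr]}{\langle\mu a\rangle}=s_{rq},\qquad
q=-\frac{\langle\mu t\rangle}{\langle\mu a\rangle}\,\lambda_a\tilde\lambda_{t}' ,
$$

where we used $[tr]=[t'r]$. The momentum $q$ is null and depends only on the lower-point kinematics. Since $\lambda_q\propto\lambda_a$, we have

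$$
s_{rq}\,\mathsf I^+_{r;a,t}=\mathcal G^+(r;q;t,t)\,\mathsf R^+_{r;a,t}.
$$

Equation (22) is treated in the same way. Each step has one anchor, and that anchor was added by at most one earlier step. Each step therefore collects at most one ratio of the type (26).

We can now state Eq. (1) in full. Assign to each vertex of $T$ a sign $\epsilon$, an anchor $a$, a previous anchor $c$ and a reference $\mu$, as follows.

- The root has $\epsilon=+$, $a=x$, $\mu=\lambda_y$, and no $c$.
- A left child inherits $(\epsilon,a,c)$ from its parent and has reference $\mu_L$.
- A right child has $(\epsilon,a,c)=(-\epsilon_{\rm parent},\,r_{\rm parent},\,a_{\rm parent})$ and reference $\mu_R$.

Here $r$ and $t$ are the rightmost leaves of the two subtrees of a vertex, and $\mu_L,\mu_R$ are given by Eq. (21) or (22) for the parent. The step at a vertex is

$$
\begin{aligned}
\epsilon=+:&\qquad \frac{[c\,a]}{[c\,a']}\;\mathcal G^+(r;q;t,t)\;\mathsf R^+_{r;a,t}, & q&=-\frac{\langle\mu t\rangle}{\langle\mu a\rangle}\,\lambda_a\tilde\lambda_t',\\[2pt]
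\epsilon=-:&\qquad \frac{\langle c\,a\rangle}{\langle c\,a'\rangle}\;\mathcal G^-(r;q;t,t)\;\mathsf R^-_{r;a,t}, & q&=-\frac{[\mu t]}{[\mu a]}\,\lambda_t'\tilde\lambda_a .
\end{aligned} \tag{27}
$$

The ratio in front is $\rho$, and it is replaced by one when there is no $c$. Start from $\mathcal M_3(x,t,y)$, with $t$ the rightmost leaf of $T$. At each vertex, apply its own step first, then the steps of its right subtree, then those of its left subtree. The sum over $T$ is $\mathcal M_n$.

A tree with $k-2$ negative vertices gives a bosonic factor times $\delta^{8k}(\sum_iC_i\eta_i)$, where $C$ is a $k\times n$ matrix. To obtain the graviton amplitude with negative-helicity set $N$, replace this delta function by $(\det C_N)^8$.

The factor $\rho$ has a direct soft interpretation. For a positive step, Eq. (9) gives

$$
\rho\,\mathcal G^+=[c\,a']\left(\mathcal G^++\mathcal G^+\,\frac{\langle rt\rangle}{\langle at\rangle}\;\tilde\lambda_r\!\cdot\!\frac{\partial}{\partial\tilde\lambda_a'}\right)\frac1{[c\,a']} \tag{28}
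$$

exactly. The second term has the form of the subleading operator (5), with the derivative taken on the recoiling anchor. It acts on just one function, the collinear pole $1/[ca']$ created when the anchor was itself added. No higher terms occur.

### 6.4 Example: five points

The first nontrivial $\rho$ occurs for the trees $(r,(j,t))$, which make up the five-point amplitude with $k=3$. Equation (27) gives

$$
\begin{aligned}
\mathcal M_5^{k=3}&=\sum_{\text{perms of }r,j,t}\frac{\langle xr\rangle}{\langle xr'\rangle}\,\mathcal G^-(j;q_2;t,t)\,\mathsf R^-_{j;r,t}\;\mathcal G^+(r;q_1;t,t)\,\mathsf R^+_{r;x,t}\,\mathcal M_3(x,t,y)\\
&=\sum_{\text{perms of }r,j,t}s_{xr}\,\frac{[jr]\langle jt\rangle[ty]}{[ry]}\;\mathsf I^-_{j;r,t}\,\mathsf I^+_{r;x,t}\,\mathcal M_3(x,t,y),
\end{aligned} \tag{29}
$$

where $q_1$ and $q_2$ are the emitters for $\mu=\lambda_y$ and $\mu=\tilde\lambda_y$. The two operators $\mathsf I$ produce the squared $\overline{\rm MHV}$ Parke-Taylor denominator for the ordering $(x,r,j,t,y)$. Up to sign conventions, Eq. (29) is the parity image of the five-point MHV formula in [11].

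### 6.5 Applicability of the leading factor

For graviton amplitudes with $k\le3$, Sec. 5.1 avoids $\rho$ altogether. At $k=4$, a new kind of diagram appears, in which the MHV amplitude lies on the side of $y$. The gauge-theory argument for this case relied on the Parke-Taylor function being independent of $\tilde\lambda$, and MHV gravity amplitudes do not have this property.

Let $D_*$ be the eight-point supergravity diagram with a five-point $\overline{\rm MHV}$ amplitude on the side of $x$ and a five-point MHV amplitude on the side of $y$. It is a bosonic function times a single Grassmann delta function. We show in the appendix that *$D_*$ is not a sum of chains of leading steps that are each proportional to this delta function*, whatever emitters and references are used.

This is a statement about one diagram. It does not exclude a construction of the full amplitude that uses other Grassmann structures.

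## 7 Conclusions

Every tree amplitude of $\mathcal N=8$ supergravity can be built from the three-point amplitude with the ordinary inverse-soft recoils. Each added particle contributes one term of Weinberg's factor and at most one term of subleading form. Multiparticle channels arise from repeated recoils and need no separate input. With leading factors alone and no supersymmetry, the procedure reaches all NMHV graviton amplitudes and all gluon amplitudes through N$^2$MHV, along with their parity conjugates.

Two questions remain open. The first is whether gravity beyond NMHV can be arranged so that only leading steps appear. By Sec. 6.5, such an arrangement would have to depart from the Grassmann structure of the BCFW diagrams. The second is whether pure gluon amplitudes beyond N$^2$MHV can be built from leading steps that respect the helicity of each added particle. The first case we do not cover has ten legs and five negative helicities.

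## Appendix: An Eight-Point Diagram

We prove the statement of Sec. 6.5, where $|A|=|B|=3$. We first determine which last steps are compatible with the Grassmann factor of $D_*$. We then find a differential operator that annihilates all of them but not $D_*$.

The $\overline{\rm MHV}$ amplitude has Grassmann factor $\delta^{24}(\sum_iu_i\eta_i)$. Its five vectors $u_i$ lie in a three-dimensional space $U$, and any three are independent. The MHV amplitude has $\delta^{16}(\sum_i\lambda_i\eta_i)$, with five pairwise independent vectors in a two-dimensional space $V$.

Integration over $\eta_{\hat P}$ glues $U$ and $V$ along the line spanned by the internal vector. The result is $\delta^{32}(\sum_iC_i\eta_i)$, with columns in $U+V=\mathbb C^4$ given by

$$
C_i=u_i\quad(i\in A\cup\{x\}),\qquad C_i=\lambda_i\quad(i\in B),\qquad C_y=\hat\lambda_y+zC_x .
$$

The columns of $A\cup\{x\}$ are pairwise independent modulo $V$, and no other column lies in $U$.

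If the last step of a chain is positive, the columns of the added leg and its two partners are linearly dependent, by Eq. (9). The only dependent triple here is $B$. To see this, note that two columns from $B$ span $V$, which contains no column outside $B$. Three columns in $U$ are independent, as are two in $U$ and one outside it.

The remaining triples are $\{y,b,i\}$ with $b\in B$ and $i\in A\cup\{x\}$. Working modulo $V$ shows that such a triple is independent for $i\ne x$. For $i=x$, it spans $V$ together with $C_x$ and is again independent.

If the last step is negative, its delta function involves only the added leg and its partners, so the other five columns lie in a hyperplane. A hyperplane with two columns from $B$ contains $V$. It then holds five columns only if they are $B\cup\{x,y\}$. A hyperplane with five columns, at most one of them from $B$, would contain three from $A\cup\{x\}$. It would thus equal $U$, which holds only four. The three legs of a negative last step must therefore be $A$.

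Label $B=\{1,2,3\}$, fix a generic spinor $\tilde\zeta$, and deform

$$
\tilde\lambda_1\to\tilde\lambda_1+\alpha\langle23\rangle\tilde\zeta,\qquad
\tilde\lambda_2\to\tilde\lambda_2+\alpha\langle31\rangle\tilde\zeta,\qquad
\tilde\lambda_3\to\tilde\lambda_3+\alpha\langle12\rangle\tilde\zeta . \tag{30}
$$

Deform the $\lambda$ spinors of $A$ in the parity-conjugate way, with parameter $\beta$. The two deformations commute and preserve $P_A$ and $P_B$.

For a positive step on $B$, Eq. (30) leaves the recoiled spinors (9) unchanged, whichever of the three legs is added. The soft factor is linear in $\tilde\lambda_j$, so a chain ending in a leading step of this kind has degree at most one in $\alpha$. Likewise, a chain ending in a leading negative step on $A$ has degree at most one in $\beta$. Any sum of such chains is annihilated by $\partial_\alpha^2\partial_\beta^2$.

In $D_*$, the deformations leave $P^2$, $\hat x$, $\hat y$, $\hat P$ and the Grassmann factors unchanged. All dependence on $\alpha$ is in the numerator of the five-point MHV amplitude [2], which up to an overall sign is

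$$
[\hat Py]\langle\hat y1\rangle[12]\langle2\hat P\rangle-\langle\hat P\hat y\rangle[y1]\langle12\rangle[2\hat P].
$$

Its $\alpha^2$ coefficient is $-\langle\hat P\hat y\rangle\langle12\rangle\langle23\rangle\langle31\rangle[y\tilde\zeta][\tilde\zeta\hat P]$, which is nonzero. By parity, the $\overline{\rm MHV}$ amplitude has a nonzero $\beta^2$ coefficient, and it carries all the dependence on $\beta$. Hence $\partial_\alpha^2\partial_\beta^2D_*\ne0$, which proves the statement.
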